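# Maximize each monomial: a short proof of the $n^{-1/3}$ rate for multi-view density estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vandermeulen and Ledent proved that a low-rank histogram can estimate a finite mixture of products of Lipschitz densities with $L^1$ error $\widetilde O(n^{-1/3})$, in any dimension. We give a self-contained proof of about one page. The likelihood of a low-rank histogram is a polynomial in its parameters with nonnegative coefficients. We maximize each monomial separately and output the most likely of the resulting densities. This removes the covering-number estimates, the minimum-distance selection theorem and Hoeffding's inequality from the proof. We recover the theorem with its explicit constants, as well as universal consistency and the Tucker version.

## 1. The theorem and its known proofs

Densities are on $[0,1)^d$, logarithms are natural, and $\Delta_k$ is the set of probability vectors in $\mathbb R^k$. An estimator is a function of i.i.d. observations $X_1,\dots,X_n$ with unknown density $p$. Throughout, $\ell=\log(n+1)$.

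Let $Q_{d,k,L}$ be the set of *multi-view densities*
$$p(x)=\sum_{i=1}^k w_i\prod_{j=1}^d p_{ij}(x_j),$$
where $w\in\Delta_k$ and each $p_{ij}$ is an $L$-Lipschitz density on the unit interval.

For $1\le a\le b$, let $h_a=b\,\mathbf 1_{[(a-1)/b,\,a/b)}$. The set $\mathcal H^k_{d,b}$ of *multi-view histograms* consists of the densities
$$q_\theta(x)=\sum_{i=1}^k w_i\prod_{j=1}^d\sum_{a=1}^b u_{ija}h_a(x_j),\qquad \theta=(w,u)\in\Delta_k\times(\Delta_b)^{kd}.\tag{1}$$
They are constant on each of the $b^d$ cells of the grid.

The main theorem of [1] is the following.

**Theorem A** (Vandermeulen and Ledent [1, Theorem 2.6]). *Let $n,d,k\ge1$, $L\ge2$ and $0<\delta\le1$. There are an integer $b$ and an estimator $V\in\mathcal H^k_{d,b}$ such that*
$$\sup_{p\in Q_{d,k,L}}P\left(\|V-p\|_1>\frac{21\,d\,k^{1/3}L^{(d+3)/12}}{n^{1/3}}\sqrt{\log(3Ldkn)}+7\sqrt{\frac{\log(3/\delta)}{2n}}\right)<\delta.$$

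The paper [1] also shows that a single universally consistent estimator attains the rate $\widetilde O(n^{-1/3})$ on every class $Q_{d,k,L}$.

### Known proofs

The proof in [1] has five parts.

1. Cover the simplex by an $\varepsilon$-net, using a bound from [3].
2. Build from it nets for products, and then for mixtures.
3. Select a net point by Yatracos's minimum-distance method [3, 4]. This is quoted as a theorem. Its proof uses Hoeffding's inequality and a union bound over pairs of candidates.
4. Tune $\varepsilon$ against $n$ and $\delta$ to obtain an oracle inequality [1, Proposition 2.1].
5. Bound the bias, using $L^2$ projections and an extremal problem for Lipschitz densities, and choose $b$.

The simplest proof I know of follows from Vandermeulen [2, §3.2]. It shortens part 5 by using the subadditivity of $L^1$ distance over products, and it keeps parts 1–4. Optimizing $b$ in that bound gives the order $(d^2kL/n)^{1/3}$, up to a logarithmic factor.

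Later work develops efficient spectral estimators, with longer proofs. Chhor, Klopp and Tsybakov [5] treat $d=2$. Tang et al. [6] treat discrete tensors of any order under additional assumptions. Neither result covers all of Theorem A.

### What is new

We replace parts 1–4 by one short lemma, proved from scratch. Two observations make this possible.

* **Robust selection is unnecessary.** A histogram estimator sees only the cells in which the observations fall. These cells are distributed *exactly* as they would be under a member of $\mathcal H^k_{d,b}$. So it suffices to compare likelihoods.
* **No net has to be constructed.** A sum of $M$ nonnegative terms is maximized, up to a factor $M$, at a maximizer of one of its terms. Applied to the monomials of the likelihood, this gives a finite list of candidates with no rounding, perturbation estimate or mesh size.

The proof gives the following stronger statement.

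**Theorem 1.** *Let $n,d,k\ge1$ and $L>0$, and put*
$$r=\left(\frac{d^2kL\log(n+1)}{n}\right)^{1/3},\qquad b=\left\lceil \frac{dL}{r}\right\rceil .$$
*There is a deterministic estimator $V\in\mathcal H^k_{d,b}$ such that, for all $p\in Q_{d,k,L}$ and all $0<\delta\le1$,*
$$P\left(\|V-p\|_1>7r+\sqrt{\frac{8\log(1/\delta)}{n}}\right)\le\delta .$$

To get Theorem A, apply Theorem 1 with $\delta/3$ in place of $\delta$. The second term becomes $4\sqrt{\log(3/\delta)/(2n)}$. For the first term, use
$$7d^{2/3}\le 21d,\qquad L^{1/3}\le L^{(d+3)/12},\qquad \ell^{1/3}\le\sqrt{\log(3Ldkn)}.$$

The contribution is the proof. As noted above, the better dependence on $d$ and $L$ is already implicit in [2].

## 2. Proof of Theorem 1

### The estimator

Let $\Theta\subset[0,\infty)^D$ be nonempty and compact. Let $(q_\theta)_{\theta\in\Theta}$ be densities with the following property.

> **(P)** For each $x$, the value $q_\theta(x)$ is a polynomial in $\theta$ with nonnegative coefficients and degree at most one in each variable.

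By inspection, the family (1) has property (P) with $D=k+kdb$.

There are $M=(n+1)^D$ exponent vectors $\alpha\in\{0,\dots,n\}^D$. For each of them, fix a point $\tau_\alpha\in\Theta$ at which the monomial $\theta^\alpha=\theta_1^{\alpha_1}\cdots\theta_D^{\alpha_D}$ is largest. Let $G$ be the set of the densities $q_{\tau_\alpha}$. It does not depend on the data, and $|G|\le M$. Define
$$V=\operatorname*{arg\,max}_{g\in G}\ \prod_{t=1}^n g(X_t),$$
with ties broken by a fixed ordering of $G$.

**Lemma 2.** *Assume (P). If the observations have density $f=q_\theta$ for some $\theta\in\Theta$, then for all $s\ge0$,*
$$P(\|V-f\|_1>s)\le M^{3/2}e^{-ns^2/8}.$$

*Proof.* For a sample $y=(y_1,\dots,y_n)$, write $g^{\otimes n}(y)=\prod_t g(y_t)$. By (P),
$$q_\theta^{\otimes n}(y)=\sum_{\alpha\in\{0,\dots,n\}^D}c_\alpha(y)\,\theta^\alpha,$$
where the coefficients $c_\alpha(y)$ are nonnegative and do not depend on $\theta$. Each of the $M$ terms satisfies
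$$c_\alpha(y)\,\theta^\alpha\le c_\alpha(y)\,(\tau_\alpha)^\alpha\le q_{\tau_\alpha}^{\otimes n}(y)\le\max_{g\in G}g^{\otimes n}(y).$$
Hence, for each $g\in G$, we have $f^{\otimes n}\le Mg^{\otimes n}$ on the event $\{V=g\}$. With $\rho=\int\sqrt{fg}$, this gives
$$P(V=g)=\int_{\{V=g\}}f^{\otimes n}\le\int\sqrt{f^{\otimes n}\cdot Mg^{\otimes n}}=\sqrt M\,\rho^n .$$
By Cauchy–Schwarz,
$$\|f-g\|_1^2\le\int(\sqrt f-\sqrt g)^2\int(\sqrt f+\sqrt g)^2=4(1-\rho^2).$$
So $\rho^n\le(1-\|f-g\|_1^2/4)^{n/2}\le e^{-n\|f-g\|_1^2/8}$. Now sum over the at most $M$ densities $g\in G$ with $\|f-g\|_1>s$. ∎

### Binning

Fix any $b\ge1$, and let $V$ be the estimator above for the family (1). Let $p\in Q_{d,k,L}$. Write a bar for the operation that replaces a function by its average on each cell. By Fubini's theorem,
$$\bar p(x)=\sum_{i=1}^k w_i\prod_{j=1}^d\bar p_{ij}(x_j),\qquad\text{so}\qquad \bar p\in\mathcal H^k_{d,b}.$$

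The Lipschitz condition gives $|p_{ij}-\bar p_{ij}|\le L/b$. In each product, replace the factors $p_{ij}$ by $\bar p_{ij}$ one at a time. The other factors integrate to one, so each replacement changes the product by at most $L/b$ in $L^1$. Since $\sum_i w_i=1$,
$$\|p-\bar p\|_1\le dL/b.\tag{2}$$

The estimator $V$ depends only on the cells that contain the observations, and $p$ and $\bar p$ give every cell the same probability. So $V$ has the same law under $p$ as under $\bar p$.

Apply Lemma 2 with $f=\bar p$ and $s^2=(12D\ell+8\log(1/\delta))/n$, which makes its right-hand side equal to $\delta$. Together with (2), this shows that with probability at least $1-\delta$,
$$\|V-p\|_1\le\frac{dL}{b}+\sqrt{\frac{12D\ell}{n}}+\sqrt{\frac{8\log(1/\delta)}{n}},\qquad D=k+kdb.\tag{3}$$

### The choice of $b$

Take $b=\lceil dL/r\rceil$, so that $dL/b\le r$.

If $b=1$, then $V=\bar p\equiv1$, and (2) already gives $\|V-p\|_1\le r$.

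Otherwise $dL/r>1$, so $b+1\le 3dL/r$ and
$$\frac{12D\ell}{n}\le\frac{12kd(b+1)\ell}{n}\le\frac{36\,d^2kL\ell}{nr}=36r^2 .$$
The first two terms of (3) then sum to at most $7r$. This proves Theorem 1, and hence Theorem A. ∎

## 3. The accompanying statements

The proof of the main theorem is complete. This section derives the forms of it that appear in the abstract and appendix of [1].

### Universal consistency, with $k$ and $L$ unknown

**Corollary 3.** *Fix $d$. There are sequences $k_n,b_n$ and estimators $U_n\in\mathcal H^{k_n}_{d,b_n}$ with the following properties.*

1. *For every density $p$, $\|U_n-p\|_1\to0$ in probability.*
2. *If $p\in Q_{d,k_0,L_0}$ for some $k_0$ and $L_0$, then $P\big(\|U_n-p\|_1>n^{-1/3}\sqrt{\log n}\big)\to0$.*

*Proof.* Put
$$m=\lceil\log\log(n+2)\rceil,\qquad k=m^d,\qquad b=m\lceil(n/\ell)^{1/3}\rceil.$$
Let $V\in\mathcal H^k_{d,b}$ be the estimator of Section 2. Let $H$ be the ordinary histogram with $m$ bins per axis. It is a mixture of $m^d$ uniform densities on cubes, and $m$ divides $b$, so $H\in\mathcal H^k_{d,b}$ too. Define
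$$U_n=\begin{cases}V&\text{if }\|V-H\|_1\le m^{-1/2},\\ H&\text{otherwise.}\end{cases}$$

Let $p_m$ be the cell average of $p$ on the grid of $H$, and let $\pi_1,\dots,\pi_k$ be the probabilities of those cells. The empirical frequency of cell $c$ has variance at most $\pi_c/n$, so
$$E\|H-p_m\|_1\le\sum_{c=1}^k\sqrt{\pi_c/n}\le\sqrt{k/n}.\tag{4}$$
Also $p_m\to p$ in $L^1$. Indeed, cell averages converge for uniformly continuous functions, such functions are dense in $L^1$, and averaging is an $L^1$ contraction. Thus $H$ is consistent. Since $\|U_n-H\|_1\le m^{-1/2}\to0$, claim 1 follows.

Now let $p\in Q_{d,k_0,L_0}$. For large $n$ we have $k\ge k_0$, so $p\in Q_{d,k,L_0}$. By (3) with $\delta=1/n$, with probability at least $1-1/n$,
$$\|V-p\|_1=O\big(m^{(d+1)/2}(\ell/n)^{1/3}\big)=o\big(n^{-1/3}\sqrt{\log n}\big).$$
By (2) and (4), $E\|H-p\|_1\le dL_0/m+\sqrt{k/n}=o(m^{-1/2})$. Markov's inequality and the triangle inequality show that $\|V-H\|_1\le m^{-1/2}$ with probability tending to one. On that event $U_n=V$, which proves claim 2. ∎

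### Small Lipschitz constants

For $L\le2$, the bound in [1, Appendix C.2] replaces the first term of Theorem A by
$$\sqrt d\,(k/n)^{1/3}\Big[L^{1/3}e^{L^2(d-1)/24}+20\sqrt\Lambda\Big],\qquad\Lambda=\log(7dnk).$$
This also follows from Theorem 1. If $L=0$, then $p\equiv1$ and we take $b=1$. Otherwise, since $\ell\le\Lambda$, it suffices to show that $T=7d^{1/6}L^{1/3}\Lambda^{1/3}$ is at most the bracket.

* If $dL^2\le64\Lambda$, then $T\le14\sqrt\Lambda$.
* If $dL^2>64\Lambda$, then $L^2(d-1)/24\ge(64\Lambda-4)/24\ge2\Lambda$. Moreover $T\le L^{1/3}e^{2\Lambda}$, because $7d^{1/6}$ and $\Lambda^{1/3}$ are each at most $e^\Lambda$.

### Tucker models

Here the target is
$$p(x)=\sum_{S\in\{1,\dots,k\}^d}W_S\prod_{j=1}^d p_{j,S_j}(x_j),$$
where $W$ is a probability tensor and the $p_{j,i}$ are $L$-Lipschitz densities. Tucker histograms have the same form, with $b$-bin histograms as factors. They satisfy (P) with $D=k^d+kdb$.

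The cell average $\bar p$ is a Tucker histogram, and the proof of (2) is unchanged. So (3) holds with this value of $D$. The same choice of $b$ gives a Tucker histogram $V$ such that, with probability at least $1-\delta$,
$$\|V-p\|_1\le7r+\sqrt{\frac{12k^d\ell}{n}}+\sqrt{\frac{8\log(1/\delta)}{n}} .$$
This implies the bounds for Lipschitz Tucker models in [1, Appendix C.3], whose additional term is the larger quantity $7\sqrt{2k^d\log(4k^dn)/n}$.

## 4. Credit and scope

**Sources of the ideas.** The second half of the proof of Lemma 2, which uses the affinity $\rho$, is classical; see Le Cam [7] and Barron and Cover [8]. For a continuous family it is usually combined with a bracketing-entropy estimate, as in Wong and Shen [9]. The monomial step makes such an estimate unnecessary. The factor-by-factor argument for (2) is the simplification made in [2].

Counting monomials is a form of the method of types [10]. Expanding the likelihood of (1) amounts to assigning each observation to a component, and $\alpha$ records the resulting counts. There are $k^n$ assignments but at most $(n+1)^D$ tables of counts. Bounding a hidden-variable likelihood through the complete-data likelihood is familiar from order estimation for hidden Markov models; see, for example, [11]. Enumerating assignments and then running a tournament appears in [12, 13]. To my knowledge, the proof of Theorem A given here is new.

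**Scope.** The estimator is explicit: by the weighted AM–GM inequality, $\tau_\alpha$ is obtained by normalizing $\alpha$ within each simplex block, with an arbitrary choice on a zero block. Like the estimator of [1], it is not computationally efficient.

We bypass the oracle inequality [1, Proposition 2.1], which concerns arbitrary targets and is an intermediate step in the original proof. We do not claim that $V$ satisfies it. The separate asymptotic oracle results and lower bounds of [1] are not treated here.
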